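# An elementary proof of Gevrey well-posedness for $D_t^2-D_x(b(t)a(x))D_x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombini and Nishitani proved that the Cauchy problem for $u_{tt}=b(t)(a(x)u_x)_x$ is well posed in the Gevrey class of order $\sigma$ when $0\le b\in C^{n,\alpha}$, $a\ge0$ is Gevrey of order $s$, and $1<s<\sigma<1+(n+\alpha)/2$. Their proof develops a Weyl–Hörmander calculus for operators of infinite order. We give a short proof based on polynomial interpolation, Leibniz's rule and one integration by parts. It yields their full quantitative statement, and the solution is obtained on the whole time interval.

## 1. Introduction

We study the problem
$$
u_{tt}=b(t)\,(a(x)u_x)_x\quad\text{on }[0,T]\times\mathbb R,\qquad u(0)=f,\quad u_t(0)=g. \tag{1}
$$
Here $a\ge0$ and $0\le b\in C^{n,\alpha}([0,T])$, with $n\ge0$ an integer and $0\le\alpha\le1$. Put $N=n+\alpha$.

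A smooth function $w$ on $\mathbb R$ belongs to $\mathcal G^s$ if $\|w^{(k)}\|_\infty\le CA^kk!^s$ for some $C,A$ and all $k$. We write $\mathcal G_0^s=\mathcal G^s\cap C_0^\infty$ and $D=-i\partial$. The norm and inner product of $L^2(\mathbb R)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For a fixed Gevrey order $\sigma>1$, set
$$
|w|_\tau=\big\|e^{\tau|D|^{1/\sigma}}w\big\| .
$$

### Known results

For constant $a>0$, Colombini, Jannelli and Spagnolo [2] proved Gevrey well-posedness for $\sigma<1+N/2$ and showed that this bound cannot be raised. For $n=0,1$, variable $a$ is covered by a more general theorem of Nishitani [11]. Related results with space-dependent coefficients are in [3, 6, 9, 10].

For arbitrary $n$, well-posedness of (1) in $\mathcal G^\sigma$, for $a\in\mathcal G^s$ and $1<s<\sigma<1+N/2$, is the main theorem of Colombini and Nishitani [4]. Theirs is the only earlier proof that I know. It uses a weight $\mathrm{Op}(e^{-\Lambda(t,x,\xi)})$ and a phase-space metric adapted to $a$. It requires:

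- four composition theorems for operators of infinite order;
- Beals's theorem on inverses;
- the sharp Gårding and Fefferman–Phong inequalities;
- the lemma of [2] on the absolute continuity of $b^{1/N}$.

### The result

**Theorem 1.** *Let $0\le b\in C^{n,\alpha}([0,T])$, $0\le a\in\mathcal G^s$ and $1<s<\sigma<1+N/2$. Put*
$$
\theta=2+\|a''\|_\infty\|b\|_\infty,\qquad V=\big(\|a\|_\infty\|b\|_\infty\big)^{1/2}.
$$
*The following hold for all $f,g\in\mathcal G_0^\sigma$.*

*(a) Problem (1) has a solution $u\in C^1([0,T];\mathcal G_0^\sigma)\cap C^2([0,T]\times\mathbb R)$. For each $0<T'\le T$, it is the only solution in $C^2([0,T']\times\mathbb R)$.*

*(b) If $f$ and $g$ are supported in $\{|x|\le X\}$, then $u(t)$ is supported in $\{|x|\le X+Vt\}$.*

*(c) For $0<\tau'<\tau$ there is a constant $C$, independent of $f$ and $g$, such that*
$$
|u(t)|_{\tau'e^{-\theta t/\sigma}}+|u_t(t)|_{\tau'e^{-\theta t/\sigma}}\le C\big(|f|_\tau+|g|_\tau\big),\qquad 0\le t\le T .
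$$

Section 4 deduces Theorem 1.1 and Proposition 5.1 of [4] in their exact form.

### What is new

The main contribution is the proof, which uses none of the tools listed above. The statement is also somewhat stronger than that of [4]. The exponent in the Gevrey weight stays positive on all of $[0,T]$, no small parameter is needed, and the case $\sigma=s$ follows as well (Remark 5).

In the $k$-th energy we replace $b$ by a positive piecewise polynomial $p_k$. Counting intervals of monotonicity gives $|p_k'|/p_k\le m(t)k^\gamma$ with $m\in L^1$ and $\gamma<1$. This loss is independent of $x$ and sublinear in $k$. An arbitrarily small change of the Gevrey radius therefore absorbs it, and no $x$-dependent weight is needed.

Several ingredients are classical. Approximate energies come from [1, 2]. Estimating all space derivatives together, with a moving radius, is the method of energies of infinite order; see Jannelli [9] and D'Ancona [6]. Controlling $a'$ by Glaeser's inequality [7] goes back to Oleinik [12]. Approximating by polynomials on small pieces and then counting is in the spirit of Yomdin [13]. As in [4, §5], we obtain existence by strictly hyperbolic approximation and uniqueness by Holmgren's duality argument.

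The only result on differential equations that we quote is the textbook theorem for smooth, strictly hyperbolic equations ([5, Ch. V], [8, §23.2]).

**(H)** *Let $h\in C^\infty([t_0,t_1]\times\mathbb R)$ have bounded derivatives of all orders and satisfy $0<h_0\le h\le v^2$. Given $C_0^\infty$ Cauchy data at $t_0$, supported in $\{|x|\le X\}$, the equation $u_{tt}=(hu_x)_x$ has a smooth solution supported in $\{|x|\le X+v(t-t_0)\}$.*

## 2. Two lemmas

**Lemma 2.** *Let $0<\beta<\gamma$. There are continuous, piecewise polynomial functions $p_1\ge p_2\ge\cdots$ on $[0,T]$, an integrable function $m\ge1$, and constants $c,C>0$ such that, for all $k\ge1$,*
$$
c\,k^{-\beta N}\le p_k-b\le Ck^{-\beta N},\qquad |p_k'|\le m\,k^\gamma p_k\quad\text{a.e.}
$$

*Proof.* For $j\ge0$, divide $[0,T]$ into $2^j$ equal intervals. On each, interpolate $b$ by a polynomial of degree at most $n+1$ at $n+2$ equally spaced points, endpoints included. This gives a continuous function $I_j$.

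On each interval, $b$ differs by $O(2^{-jN})$ from a Taylor polynomial of order $n$. Interpolation reproduces that polynomial, and its operator norm for the supremum norm depends only on $n$. Hence $|I_j-b|\le C_02^{-jN}$ for some $C_0>0$.

Choose $K$ with $K-C_0\ge2^{-N}(K+C_0)$, and put $q_j=I_j+K2^{-jN}$. Then
$$
0<(K-C_0)2^{-jN}\le q_j-b\le(K+C_0)2^{-jN},
$$
and consequently $q_{j+1}\le q_j$.

We can divide $[0,T]$ into at most $(n+1)2^j$ intervals on which $q_j$ is monotone. Since $b\ge0$, the variation of $\log q_j$ on each of them is at most $\log(\max q_j/\min q_j)\le C(j+1)$. Therefore
$$
\int_0^T\frac{|q_j'|}{q_j}\,dt\le C(j+1)2^j .
$$
As $\gamma/\beta>1$, the function
$$
m=1+\sum_{j\ge0}2^{-j\gamma/\beta}\,\frac{|q_j'|}{q_j}
$$
is integrable. Take $p_k=q_j$, where $2^j\le k^\beta<2^{j+1}$. The bounds on $p_k-b$ follow, and $|p_k'|/p_k\le2^{j\gamma/\beta}m\le k^\gamma m$. ∎

The second lemma is the usual comparison of two kinds of Gevrey norm.

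**Lemma 3.** *Let $R>0$, $\rho=\sigma R^{-1/\sigma}$ and $0<r<1$. For $w\in C_0^\infty$,*
$$
\sup_{k\ge0}\frac{\|w^{(k)}\|}{R^kk!^\sigma}\le|w|_\rho,\qquad
|w|_{r\rho}\le(1-r)^{1-\sigma}\sum_{k\ge0}r^k\,\frac{\|w^{(k)}\|}{R^kk!^\sigma}.
$$
*In particular, each $w\in\mathcal G_0^\sigma$ has $|w|_\tau<\infty$ for all small $\tau>0$.*

*Proof.* Put $y=(|\xi|/R)^{1/\sigma}$. Then $\rho|\xi|^{1/\sigma}=\sigma y$ and $|\xi|^k/(R^kk!^\sigma)=(y^k/k!)^\sigma$. We have
$$
(y^k/k!)^\sigma\le e^{\sigma y},\qquad
\big((1-r)e^{ry}\big)^\sigma\le\sum_{k\ge0}(1-r)r^k\,(y^k/k!)^\sigma ,
$$
the second by Jensen's inequality with weights $(1-r)r^k$. Multiply by $|\hat w(\xi)|$ and take $L^2$ norms. ∎

## 3. Proof of Theorem 1

Fix $0<\tau'<\tau$ with $B:=|f|_\tau+|g|_\tau<\infty$. Below, constants $C$ do not depend on $t,f,g$ or on the indices $k,\nu$.

### Step 1. Parameters and approximate solutions

Since $1<\sigma<1+N/2$, we can choose $\gamma<1$ with
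$$
\gamma\ge2-\sigma,\qquad \sigma<\gamma(1+N/2).
$$
Put $\omega=\sigma-\gamma$. Then $0<2\omega/N<\gamma$, and Lemma 2 with $\beta=2\omega/N$ gives
$$
c\,k^{-2\omega}\le p_k-b\le Ck^{-2\omega},\qquad |p_k'|\le m\,k^\gamma p_k,\qquad p_{k+1}\le p_k. \tag{2}
$$

Let $r=(\tau'/\tau)^{1/2}$, and define $\delta>0$ by $\exp\big(-\frac\delta\sigma\int_0^Tm\big)=r$. Set
$$
R(t)=(\sigma/\tau)^\sigma\exp\Big(\theta t+\delta\int_0^tm\Big).
$$
This function is increasing and absolutely continuous on $[0,T]$, and
$$
\sigma R(0)^{-1/\sigma}=\tau,\qquad r\sigma R(t)^{-1/\sigma}\ge\tau'e^{-\theta t/\sigma}. \tag{3}
$$

For an integer $\nu\ge1$, put $\tilde a=a+1/\nu$, and let $u_\nu$ solve
$$
\partial_t^2u_\nu=p_\nu(t)\,\partial_x(\tilde a\,\partial_xu_\nu),\qquad u_\nu(0)=f,\quad\partial_tu_\nu(0)=g. \tag{4}
$$
To obtain $u_\nu$, apply (H) successively on the finitely many intervals where $p_\nu$ is a polynomial. The solution has compact support. Since $p_\nu$ is continuous, $u_\nu$ and all its $x$-derivatives are $C^2$.

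### Step 2. The energies

In Steps 2 and 3 we write $u=u_\nu$ and $u^{(k)}=\partial_x^ku$. For $1\le k\le\nu$, define $e_k(t)\ge0$ by
$$
e_k^2=\|u_t^{(k-1)}\|^2+p_k\|\sqrt{\tilde a}\,u^{(k)}\|^2+k^2\|u^{(k-1)}\|^2 .
$$
Each $e_k$ is Lipschitz, being the norm of a Lipschitz function with values in $(L^2)^3$.

Differentiate (4) $k-1$ times in $x$. Leibniz's rule gives
$$
u_{tt}^{(k-1)}=p_k\,(\tilde a\,u^{(k)})_x+F_k,
$$
where
$$
F_k=(p_\nu-p_k)\,\tilde a\,u^{(k+1)}+(kp_\nu-p_k)\,a'u^{(k)}+p_\nu\sum_{j=2}^k\binom kj a^{(j)}u^{(k+1-j)}. \tag{5}
$$
One integration by parts gives, almost everywhere,
$$
e_ke_k'=\operatorname{Re}\big(F_k+k^2u^{(k-1)},\,u_t^{(k-1)}\big)+\tfrac12p_k'\|\sqrt{\tilde a}\,u^{(k)}\|^2 .
$$
Also $e_k'=0$ almost everywhere on $\{e_k=0\}$. Hence, by (2),
$$
e_k'\le(k+mk^\gamma)\,e_k+\|F_k\|\quad\text{a.e.} \tag{6}
$$

### Step 3. The uniform estimate

Consider the absolutely continuous function
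$$
M(t)=\max_{1\le k\le\nu}y_k(t),\qquad y_k=\frac{e_k}{R^kk!^\sigma}.
$$
For almost every $t\in(0,T)$, the functions $M,R,e_1,\dots,e_\nu$ are differentiable at $t$, the inequalities (6) hold, and $R'=(\theta+\delta m)R$. Fix such a $t$ and an index $k$ with $y_k(t)=M(t)$. The function $M-y_k$ has a minimum at $t$, so $M'(t)=y_k'(t)$. Moreover, at this time,
$$
e_l\le R^{\,l-k}\,(l!/k!)^\sigma\,e_k\qquad(1\le l\le\nu). \tag{7}
$$
We bound the $L^2$ norms of the terms in (5). Put $H=\|a''\|_\infty$, and recall that $b\le p_\nu\le p_k$.

*The first term.* It vanishes if $k=\nu$. If $k<\nu$, then by (2) and (7) its norm is at most
$$
Ck^{-2\omega}\,p_{k+1}^{-1/2}\,e_{k+1}\le Ck^{-2\omega}\,k^{\omega}\,k^\sigma e_k=Ck^\gamma e_k .
$$

*The second term.* For all real $z$ we have $0\le a(x+z)\le a(x)+a'(x)z+Hz^2/2$. This gives Glaeser's inequality $(a')^2\le2Ha$. Since $|kp_\nu-p_k|\le kp_k$, the norm is at most
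$$
k\sqrt{2Hp_k}\;e_k\le k\big(1+\tfrac12Hp_k\big)e_k .
$$

*The term $j=2$.* Its norm is at most $p_k\binom k2H\,e_k/k\le\tfrac12kHp_k\,e_k$.

*The terms $3\le j\le k$.* Put $l=k+2-j$, so that $2\le l\le k-1$. Then
$$
\frac1l\binom kj=\frac{l-1}{j!}\,\frac{k!}{l!},\qquad
\frac{k!}{l!}=k\,\frac{(k-1)!}{l!}\ge k\,(j-3)!\,.
$$
Using $\|u^{(l-1)}\|\le e_l/l$, (7) and $R\ge R(0)$, we get
$$
\binom kj\|u^{(k+1-j)}\|\le\frac{l-1}{j!}\,R^{2-j}\Big(\frac{l!}{k!}\Big)^{\sigma-1}e_k
\le k^{2-\sigma}\,\frac{R(0)^{2-j}}{j!\,(j-3)!^{\,\sigma-1}}\,e_k .
$$
Because $\|a^{(j)}\|_\infty\le CA^jj!^s$ and $s<\sigma$,
$$
\sum_{j\ge3}\frac{\|a^{(j)}\|_\infty\,R(0)^{2-j}}{j!\,(j-3)!^{\,\sigma-1}}<\infty. \tag{8}
$$
So these terms contribute at most $Ck^{2-\sigma}e_k\le Ck^\gamma e_k$ in total.

Now insert the four bounds in (6). By (2) and $1-2\omega\le\gamma$, we have $kp_k\le k\|b\|_\infty+Ck^\gamma$. Since $m\ge1$, it follows that
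$$
e_k'\le\big(2k+kHp_k+Cmk^\gamma\big)e_k\le\big(\theta k+Cmk^\gamma\big)e_k .
$$
As $R'/R=\theta+\delta m$, we obtain
$$
M'=y_k'\le m\,\big(Ck^\gamma-\delta k\big)\,M\le C_1\,m\,M,
$$
where $C_1=\sup_{z\ge0}(Cz^\gamma-\delta z)$ is finite because $\gamma<1$.

Since $m$ is integrable, Gronwall's inequality gives $M(t)\le CM(0)$. By (3) and the first inequality of Lemma 3,
$$
e_k(0)\le\|g^{(k-1)}\|+C\|f^{(k)}\|+k\|f^{(k-1)}\|\le CB\,R(0)^kk!^\sigma
$$
for all $1\le k\le\nu$. Thus $M(t)\le CB$. Applying this bound to $e_{k+1}$, and using that $R$ is bounded, we conclude that
$$
\|\partial_x^ku_\nu(t)\|+\|\partial_x^k\partial_tu_\nu(t)\|\le CB\,(k+1)^\sigma R(t)^kk!^\sigma\qquad(0\le k<\nu,\ \ 0\le t\le T). \tag{9}
$$

### Step 4. Existence, support and the estimate

Let $f,g$ be supported in $\{|x|\le X\}$. By (H), $u_\nu(t)$ is supported in $\{|x|\le X+V_\nu t\}$, where
$$
V_\nu^2=\|p_\nu\|_\infty\big(\|a\|_\infty+1/\nu\big)\longrightarrow V^2 .
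$$
Fix $k\ge0$ and $i\le2$. By (9), Sobolev's inequality and (4), the functions $\partial_x^k\partial_t^iu_\nu$ are bounded uniformly for large $\nu$. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which $\partial_x^k\partial_t^iu_\nu$ converges uniformly for every $k$ and $i\le1$. Since $p_\nu\to b$ uniformly, (4) gives convergence for $i=2$ as well.

The limit $u$ is a $C^2$ solution of (1). It satisfies (b), and it satisfies (9) for every $k$. Apply the second inequality of Lemma 3 with $R=R(t)$. Since $\sum_k r^k(k+1)^\sigma<\infty$, (3) and (9) give (c).

By (9) and Sobolev's inequality, there is $L$ such that $\|\partial_x^k\partial_t^iu\|_\infty\le CBL^kk!^\sigma$ for all $k$ and $i\le1$. Each of these derivatives is uniformly continuous. Hence $u$ and $u_t$ are continuous in $t$ for the norm $\sup_k\|w^{(k)}\|_\infty/((2L)^kk!^\sigma)$. Their supports lie in a fixed compact set, so $u\in C^1([0,T];\mathcal G_0^\sigma)$.

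### Step 5. Uniqueness

Let $u\in C^2([0,T']\times\mathbb R)$ solve (1) with $f=g=0$. Take $0<t_0\le T'$ and $\varphi\in\mathcal G_0^\sigma$. Apply the existence result to the coefficient $b(t_0-t)$ and reverse time. This gives a compactly supported $C^2$ solution $v$ of the same equation on $[0,t_0]\times\mathbb R$, with $v(t_0)=0$ and $v_t(t_0)=\varphi$. Then
$$
\frac d{dt}\int(uv_t-u_tv)\,dx=b(t)\int\big(u\,(av_x)_x-v\,(au_x)_x\big)\,dx=0,
$$
so $\int u(t_0)\varphi\,dx=0$. Since $\sigma>1$, the class $\mathcal G_0^\sigma$ contains a mollifier together with its translates and dilates. Hence $u(t_0)=0$. This completes the proof of Theorem 1. ∎

## 4. The statement of Colombini and Nishitani

Write $\langle\xi\rangle_\mu=(\mu^{-2}+\xi^2)^{1/2}$ and $P=D_t^2-D_x(b(t)a(x))D_x$. The equation $Pu=0$ is the equation in (1), and the order $s'$ of [4] is our $\sigma$.

**Corollary 4** ([4, Theorem 1.1 and Proposition 5.1]). *Under the hypotheses of Theorem 1, put $\theta_0=1+T\theta$, which is independent of $s$ and $\sigma$. Let $\mu>0$ and $0<\tau'<\tau\le T$. For $u_0,u_1\in\mathcal G_0^\sigma$, the problem*
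$$
Pu=0,\qquad D_t^ju(0)=u_j\quad(j=0,1)
$$
*has a unique solution in $C^1([0,\tau'/\theta_0];\mathcal G_0^\sigma)$. Uniqueness also holds on $[0,\tau'/\theta_0)$. The support propagates with speed at most $V$, and for $0\le t\le\tau'/\theta_0$,*
$$
\sum_{j=0}^1\Big\|\langle D\rangle_\mu^{(1-j)/\sigma}e^{(\tau'-\theta_0t)\langle D\rangle_\mu^{1/\sigma}}D_t^ju(t)\Big\|
\le C\sum_{j=0}^1\Big\|\langle D\rangle_\mu^{1-j}e^{\tau\langle D\rangle_\mu^{1/\sigma}}u_j\Big\| ,
$$
*with $C$ independent of $t$, $u_0$ and $u_1$.*

*Proof.* Note that $\tau'/\theta_0\le T$. A solution that is $C^1$ in time with values in $\mathcal G_0^\sigma$ is $C^2$ in $(t,x)$, by the equation. So existence, uniqueness and the support property follow from Theorem 1 with $f=u_0$ and $g=iu_1$.

For the estimate, choose $\tau''\in(\tau',\tau)$. Then
$$
\tau''e^{-\theta t/\sigma}\ge\tau''-T\theta t\ge(\tau'-\theta_0t)+(\tau''-\tau'),
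$$
and
$$
|\xi|^{1/\sigma}\le\langle\xi\rangle_\mu^{1/\sigma}\le|\xi|^{1/\sigma}+\mu^{-1/\sigma}.
$$
The spare factor $e^{(\tau''-\tau')|\xi|^{1/\sigma}}$ absorbs $\langle\xi\rangle_\mu^{1/\sigma}$. Hence the left side of the claimed inequality is at most $C\sum_j|D_t^ju(t)|_{\tau''e^{-\theta t/\sigma}}$. By Theorem 1(c), this is at most $C(|u_0|_\tau+|u_1|_\tau)$, which is bounded by a constant times the sum on the right. ∎

**Remark 5 (the case $\sigma=s$).** The hypothesis $s<\sigma$ was used only in (8). Suppose instead that $\|a^{(j)}\|_\infty\le CA^jj!^\sigma$, with $1<\sigma<1+N/2$. The $j$-th term of (8) is then $O\big(j^{3(\sigma-1)}(A/R(0))^j\big)$. The series converges when $R(0)>A$, that is, when $\tau<\sigma A^{-1/\sigma}$. By Lemma 3, any data in $\mathcal G_0^\sigma$ have finite norm for some such $\tau$. So parts (a) and (b) of Theorem 1 also hold for $\sigma=s$, and part (c) holds for $\tau<\sigma A^{-1/\sigma}$.
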